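\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\renewcommand{\th}{\theta}
\newcommand{\Th}{\Theta}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title[Wilczynski invariants determine a generic ODE]{Generalized Wilczynski
invariants determine a generic ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the contact invariance of generalized Wilczynski
invariants. A diffeomorphism from a generic ODE of order $\ge5$ to another
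equation is a contact transformation as soon as it takes solutions to solutions
and preserves three of these invariants. The same holds in order $4$ if the
projective structure on solutions is counted as an invariant, and for systems of
$m\ge2$ equations of any order $\ge2$ with $m+2$ explicit invariants. The number
of invariants and the range of orders are optimal, and genericity cannot be
replaced by non-vanishing of the invariants.
\end{abstract}

\maketitle

\section{Introduction}

A non-linear ordinary differential equation can be linearized along each of its
solutions. Doubrov~\cite{d} proved that the classical Wilczynski invariants of
these linearizations fit together into contact invariants of the equation. They
are differentials along solutions, so they still make sense if we forget all the
structure of the equation manifold except its foliation by solutions. We ask how
much of the equation can be recovered from them.

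One might expect a good deal to be lost. The fundamental invariants of the
canonical Cartan connection, found in~\cite{d2001} for a single equation and
in~\cite{dm} for systems, include further invariants which involve higher
derivatives of the right-hand side across solutions. These are needed even to
recognize the trivial equation.

Our main result is that nevertheless \emph{a generic equation is determined, up
to contact transformations, by three of its generalized Wilczynski invariants}.
More precisely, the contact distribution is given by a universal differential
expression in any three of them. Hence all other contact invariants of a generic
equation can be computed from these three.

Much of the work following~\cite{d} concerns equations whose Wilczynski
invariants vanish. Their Cartan connection descends to the solution
space~\cite{cdt}, and in the scalar case they depend on arbitrary functions of
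three variables~\cite{fer}, so there the invariants are far from complete. The
closest earlier result that we know is due to Frelik and Kry\'nski~\cite{fk}. For
a single equation of order $\ge4$, and for a pair of second order equations, they
prove that if the linearizations along all solutions are equivalent to one and
the same generic linear equation, then the equation is linearizable. That theorem
uses the whole linearization and requires it to be the same for all solutions.
Ours treats generic non-linear equations and systems of all orders, and uses the
least possible number of invariants. Neither statement contains the other.

The question is analogous to the one answered by Kulkarni~\cite{kul} for the
sectional curvature of a metric. The method is suggested by the principle of
Donagi and of Cox, Donagi and Tu~\cite{don,cdtu}, according to which a map is
generically injective if an object can be recovered from the differential of the
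map at that object. In our case three invariants must satisfy a differential
identity, and we read off the contact distribution from the symbol of this
identity.

The results for a single equation are stated in Section~\ref{sec:state} and
proved in Sections~\ref{sec:alg} and~\ref{sec:rec}. In Section~\ref{sec:exc} we
show that they are sharp, and in Section~\ref{sec:sys} we pass to systems. We do
not write out the polynomial which defines genericity, and we do not classify the
exceptional equations. An explicit sufficient condition, which uses all the
invariants, is given in Section~\ref{sec:test}.

\section{The converse of the invariance theorem}\label{sec:state}

We first recall what we need about linear equations;
see~\cite{wil,se} and \cite[\S\S2,3]{d}. Let
\begin{equation}\label{eq:L}
L=\p^{n+1}+p_1\p^n+\dots+p_{n+1},\qquad \p=d/dt.
\end{equation}
For $3\le k\le n+1$ the Wilczynski invariant $\th_k$ is a differential polynomial
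in $p_1,\dots,p_k$. It is homogeneous of weight $k$, where $p_l^{(r)}$ has weight
$l+r$. It does not change when all solutions are multiplied by a function, and
the differential $\th_k\,dt^k$ does not depend on the parameter. For $p_1=p_2=0$
its linear part is $\sum_{l=3}^k a_{kl}p_l^{(k-l)}$, where
\begin{equation}\label{eq:a}
a_{kl}=(-1)^{k-l}\,\frac{(k+l-2)!\,(n+1-l)!}{(l-1)!\,(k-l)!}.
\end{equation}
The normalization of the non-linear terms is irrelevant for us. The expression
\[
\th_2=p_2-\tfrac n2\,p_1'-\tfrac{n}{2(n+1)}\,p_1^2
\]
is also unchanged by multiplication of solutions. Under a substitution
$t=\lambda(\tilde t)$ it becomes
\begin{equation}\label{eq:schw}
(\lambda')^2\th_2+\tfrac{n(n+1)(n+2)}{12}\{\lambda,\tilde t\},
\end{equation}
where $\{\,,\}$ is the Schwarzian derivative. Thus it defines a projective
structure on the line.

Now consider a smooth non-linear equation
\begin{equation}\label{eq:ode}
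y^{(n+1)}=f(x,y,y',\dots,y^{(n)}).
\end{equation}
The equation manifold $\E$ has coordinates $x,y_0,\dots,y_n$. It carries the line
bundle $E$ tangent to solutions and the contact distribution~$C$:
\[
E=\langle D\rangle,\quad C=\langle D,\p_{y_n}\rangle,\quad
D=\p_x+y_1\p_{y_0}+\dots+y_n\p_{y_{n-1}}+f\p_{y_n}.
\]
A diffeomorphism $\phi\colon\E\to\bar\E$ between two equations is a \emph{contact
transformation} if $\phi_*E=\bar E$ and $\phi_*C=\bar C$. By the Lie--B\"acklund
theorem this agrees locally with the usual notion.

Applying $\th_k$ to the linearizations of~\eqref{eq:ode} gives the generalized
Wilczynski invariants $\W_k\in\Gamma(S^kE^*)$, $3\le k\le n+1$. For a single
equation we also write $\W_2$ for the family of projective structures on
solutions given by~$\th_2$. The main theorem of~\cite{d} states that contact
transformations preserve $\W_3,\dots,\W_{n+1}$. They preserve $\W_2$ for the same
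reason, which is recalled in Section~\ref{sec:alg}.

Local coordinates $(t,s_1,\dots,s_{n+1})$ on $\E$ are called \emph{adapted} if
$E=\langle\p/\p t\rangle$. In such coordinates $\W_k$ is represented by a
function $w_k(t,s)$.

\begin{thm}\label{thm:formula}
Let $n\ge3$ and $2\le i<j<k\le n+1$. There are polynomials
$\Pi_1,\dots,\Pi_{n+1}$ in $w_i,w_j,w_k$ and their partial derivatives such that,
for every equation~\eqref{eq:ode} and all adapted coordinates, the vector field
$\sum_a\Pi_a\,\p/\p s_a$ lies in~$C$. For some equations and coordinates this
field is non-zero, and then it spans $C$ together with $E$.
\end{thm}

Our main result turns the invariance theorem into an equivalence.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $2\le i<j<k\le n+1$. There is a non-zero polynomial $\Delta$ in
$x,y_0,\dots,y_n$, $f$ and the partial derivatives of $f$ with the following
property. Suppose that $\Delta\ne0$ on a dense subset of $\E$, and let $\bar\E$
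be any equation of the same order. Then a diffeomorphism
$\phi\colon\E\to\bar\E$ is a contact transformation if and only if
\[
\phi_*E=\bar E,\qquad \phi^*\bar\W_l=\W_l\quad\text{for }l=i,j,k.
\]
\end{thm}

By Thom's transversality theorem the hypothesis holds for a residual set of
smooth functions $f$. For an analytic $f$ on a connected domain it holds unless
$f$ satisfies the algebraic partial differential equation $\Delta=0$. In all
orders $\ge5$ one can take $\W_3,\W_4,\W_5$.

\section{Algebraic model}\label{sec:alg}

In this section $y$ takes values in $\R^m$, $m\ge1$, so that the results apply
to systems as well. Then $C$ has rank $m+1$, and there are $N=m(n+1)$ coordinates
$s_a$. We write $\p=\p/\p t$ and $\p_a=\p/\p s_a$, and denote $\p$ also by a
prime.

In adapted coordinates we have $x=X(t,s)$, $y=Y(t,s)$ and
\begin{equation}\label{eq:gamma}
dy-y_1\,dx=\sum_a\gamma_a\,ds_a,\qquad \gamma_a=\p_aY-\frac{Y'}{X'}\,\p_aX.
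\end{equation}
Let $\gamma$ be the $m\times N$ matrix with columns $\gamma_a$, and let $\Gamma$
be the square matrix with block rows $\gamma,\gamma',\dots,\gamma^{(n)}$. The Lie
derivative along $D$ takes each contact form $dy_r-y_{r+1}dx$ to the next one.
Hence $\Gamma$ is invertible, and $C$ is defined by $\gamma^{(r)}ds=0$ for $r<n$.
Conversely, any functions $X,Y$ with $X'\det\Gamma\ne0$ come locally from an
equation, because $X$ and $(\p/X')^rY$, $0\le r\le n$, are then local
coordinates.

The linearization, written in the parameter $t$, is the operator~\eqref{eq:L}
whose $m\times m$ coefficients are determined by $L\gamma=0$. Every linear
operator occurs: take $X=t$ and $Y=\gamma(t)s$. The kernel of~\eqref{eq:gamma} is
obtained from $C$ by taking $n-1$ brackets with~$E$. So $E$ and $C$ determine
$\gamma$ up to $\gamma\mapsto\mu\gamma$ with $\mu(t,s)\in GL(m,\R)$, and this is
why invariants of $L$ are contact invariants.

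Split $\Gamma^{-1}=(Z_{n+1},\dots,Z_1)$ into blocks of size $N\times m$. Then
\begin{equation}\label{eq:Z}
\textstyle\sum_l Z_l\,\gamma^{(n+1-l)}=1,
\end{equation}
and the columns of $Z_1$ span $C/E$.

We now regard $X$ and the components of $Y$ as differential indeterminates. Let
$\cF$ be the field of real rational functions in them and all their partial
derivatives. The entries of $\gamma$, $Z_l$, $p_l$ lie in $\cF$, and their
denominators are products of powers of $X'$ and $\det\Gamma$. By a \emph{scalar
invariant} we mean a non-zero polynomial $I$ in the entries of the $p_l^{(r)}$
which is unchanged by $\gamma\mapsto\mu\gamma$ and transforms under a change of
parameter in one of two ways: as a differential of weight $k>0$, or by the
rule~\eqref{eq:schw} with some non-zero constant in front of the Schwarzian.

Write an arbitrary variation of $X,Y$ as
\[
\delta X=vX',\qquad \delta Y=vY'+u.
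\]
For a scalar invariant we get $\delta I=Av+Bu$, where $A$ is a linear
differential operator over $\cF$ and $B$ is a row of $m$ such operators. We
filter operators by their \emph{transversal order}, that is, their order in
$\p_1,\dots,\p_N$. The associated graded ring is $\cF[\xi][\p]$, where
$\xi=(\xi_1,\dots,\xi_N)$ is a row of central variables. Put $\zeta_l=\xi Z_l$.
The entries of the rows $\zeta_l$ are linearly independent linear forms in $\xi$
over $\cF$.

\begin{lem}\label{lem:symbol}
According to the type of $I$, we have $A=kI\p+I'$ or $A=c\,\p^3+2I\p+I'$ with a
constant $c\ne0$. The operator $B$ has transversal order at most $1$, and its
symbol in degree $1$ is $-P\circ L$, where $Pg$ is the variation of $I$ under
\begin{equation}\label{eq:dp}
\delta p_l=g\,\zeta_l,\qquad l=1,\dots,n+1,
\end{equation}
and $g$ is a column of length $m$.
\end{lem}

\begin{proof}
From~\eqref{eq:gamma} we obtain
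$\delta\gamma_a=v\gamma_a'+\p_au-(\p_aX/X')\,u'$. The first term is an
infinitesimal change of parameter, which gives $A$. Since $I$ involves only
$t$-derivatives of $\gamma$, the symbol of $B$ is the variation of $I$ under
$\delta\gamma=u\xi$. For this variation $L\gamma=0$ gives
$\sum_l\delta p_l\,\gamma^{(n+1-l)}=g\xi$ with $g=-Lu$. By~\eqref{eq:Z} this
is~\eqref{eq:dp}.
\end{proof}

For a differential subfield $\cK\subset\cF$ let $\Psi(\cK)=\cK(\xi)((\p^{-1}))$
be the skew field of formal pseudodifferential operators in $\p$ over $\cK(\xi)$,
where $\xi'=0$. Fix scalar invariants $I_0,\dots,I_{m+1}$, and let $\cK$ be the
subfield of $\cF$ generated over $\R$ by them and all their partial derivatives.
Denote the corresponding operators by $A_j,B_j,P_j$, and consider the rows
\[
Q_j=P_j-A_jA_0^{-1}P_0\in\Psi(\cF)^m,\qquad j=1,\dots,m+1.
\]

\begin{lem}\label{lem:key}
If $Q_1,\dots,Q_m$ are left linearly independent over $\Psi(\cF)$, then
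$Q_{m+1}=\sum_{j=1}^m c_jQ_j$ with all $c_j\in\Psi(\cK)$.
\end{lem}

\begin{proof}
Let all $I_j$ have order at most $r_0$ in $X,Y$. Their
$(m+2)\binom{r+N+1}{N+1}$ derivatives of order at most $r$ lie in a field of
transcendence degree $(m+1)\binom{r+r_0+N+1}{N+1}$. For large $r$ they therefore
satisfy a non-trivial polynomial relation over $\R$. Choose one of least degree.
Its variation has the form
\[
\sum_{j=0}^{m+1}R_j\,\delta I_j=0,
\]
where the $R_j$ are differential operators with coefficients in $\cK$. These
coefficients are the partial derivatives of the polynomial, evaluated on the
derivatives of the $I_j$. By minimality they are not all zero.

Since $v$ and $u$ are arbitrary, $\sum R_jA_j=0$ and $\sum R_jB_j=0$. Let $q$ be
the largest transversal order of the $R_j$, and let $\rho_j\in\cK[\xi][\p]$ be
the symbol of $R_j$ in degree $q$. Take symbols in degrees $q$ and $q+1$
respectively, and cancel the monic operator $L$. We get
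\[
\sum_{j=0}^{m+1}\rho_jA_j=0,\qquad \sum_{j=0}^{m+1}\rho_jP_j=0.
\]
The first equation expresses $\rho_0$ through the other $\rho_j$, which are
therefore not all zero. The second then becomes $\sum_{j\ge1}\rho_jQ_j=0$. By
independence $\rho_{m+1}\ne0$, and we can take $c_j=-\rho_{m+1}^{-1}\rho_j$.
\end{proof}

We say that $C$ is \emph{defined over} $\cK$ if the column space of $Z_1$ has a
basis with entries in $\cK$.

\begin{lem}\label{lem:reduce}
If $C$ is defined over $\cK$, then the conclusions of
Theorems~\ref{thm:formula} and~\ref{thm:main} hold for the invariants
$I_0,\dots,I_{m+1}$, with $m$ vector fields instead of one in
Theorem~\ref{thm:formula}.
\end{lem}

\begin{proof}
Clearing denominators, we obtain an $N\times m$ matrix $\Pi$ of differential
polynomials in the $I_j$ which has a maximal minor $\pi\ne0$ in $\cF$ and
satisfies $\gamma^{(r)}\Pi=0$ for $r<n$. Only $X'$ and $\det\Gamma$ occur in the
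denominators of these identities, so they hold for every equation in all adapted
coordinates. Choose polynomial functions $X,Y$ with $\pi X'\det\Gamma\ne0$ at the
origin. They define an equation $\E_0$ with a point $o_0$ and adapted coordinates
centred at it. This proves Theorem~\ref{thm:formula}.

Any point $o$ of any equation has standard adapted coordinates: $t=x-x(o)$, and
$s$ is the vector of initial data of a solution at $x(o)$, minus its value
at~$o$. In these coordinates $X'=1$ and $\Gamma=1$ at the origin. The Taylor
coefficients of $X$ and $Y$ are polynomials in the coordinates of $o$ and the jet
of $f$ at $o$. Now apply, for all $\E$ and $o$, one fixed change of coordinates,
namely the one that takes the standard coordinates of $(\E_0,o_0)$ to those
chosen above. Then $X'$ and $\det\Gamma$ have fixed non-zero values at the
origin. So the value of $\pi$ at the origin is a polynomial $\Delta$ in the
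coordinates of $o$ and the jet of $f$, and it is non-zero for $(\E_0,o_0)$.

Suppose that $\phi$ preserves $E$ and all $I_j$, and that $\Delta(o)\ne0$.
Transport the coordinates just constructed to $\bar\E$ by $\phi$. The matrix
$\Pi$ is then the same for both equations and has rank $m$ at $o$. Hence
$\phi_*C_o=\bar C_{\phi(o)}$. If such points are dense, then $\phi_*C=\bar C$ by
continuity. The opposite implication is the invariance of the $I_j$.
\end{proof}

\section{Reconstruction of the contact distribution}\label{sec:rec}

We return to $m=1$. To apply Lemma~\ref{lem:key} we need two coefficients of
$\th_k$ which are not visible when $p_1=p_2=0$.

\begin{lem}\label{lem:coef}
For $k\ge3$ the linear part of $\th_k$ is $\sum_{l=1}^k a_{kl}p_l^{(k-l)}$, with
$a_{kl}$ given by~\eqref{eq:a} for all $l$. In particular, $a_{k1}\ne0$ and
$a_{k2}/a_{k1}=-k(k-1)/n$.
\end{lem}

\begin{proof}
Infinitesimal rescalings and changes of parameter deform $\p^{n+1}$ by
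$\delta p_l=\binom{n+1}{l}\mu^{(l)}$ and $\delta p_l=\binom{n+1}{l+1}v^{(l+1)}$
respectively. Since $\th_k$ remains zero, the coefficients of its linear part
satisfy
\[
\sum_{l=1}^k a_{kl}\binom{n+1}{l}=0,\qquad \sum_{l=1}^k a_{kl}\binom{n+1}{l+1}=0.
\]
These equations determine the first two coefficients from the others, because
$\binom{n+1}1\binom{n+1}3\ne\binom{n+1}2^2$. The numbers~\eqref{eq:a} satisfy
both. Indeed, up to a constant factor the two sums are the $(k-1)$-th finite
differences of
\[
\frac{(k+l-2)!}{l!}\qquad\text{and}\qquad \frac{(k+l-2)!}{(l+1)!}\,(n+1-l),
\]
which are polynomials in $l$ of degree $k-2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:formula} and~\ref{thm:main}]
Take $(I_0,I_1,I_2)=(\th_i,\th_j,\th_k)$. In this proof we label the operators
$A,P,Q$ by the weights $i,j,k$. Put $h=g\zeta_1$ and $\psi=\zeta_2/\zeta_1$, so
that~\eqref{eq:dp} gives $\delta p_1=h$ and $\delta p_2=\psi h$.

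By homogeneity, the only monomials of $\th_l$ which contain a derivative of
order at least $l-2$ are $p_1^{(l-1)}$, $p_2^{(l-2)}$ and $p_1p_1^{(l-2)}$.
Hence, for $l=j,k$, Lemma~\ref{lem:coef} gives
\begin{equation}\label{eq:P}
P_l=a_{l1}\Big(\p^{\,l-1}+\big(\beta_l-\tfrac{l(l-1)}{n}\psi\big)\p^{\,l-2}
+\dots\Big)\circ\zeta_1,\qquad \beta_l\in\cF.
\end{equation}
The operator $P_i\circ\zeta_1^{-1}$ has order $i-1\le l-2$ and a constant leading
coefficient; this is also true for $i=2$. By Lemma~\ref{lem:symbol}, the operator
$A_lA_i^{-1}$ has order at most $0$ and coefficients in $\cF$. Therefore $Q_l$
again has the form~\eqref{eq:P}, with another $\beta_l\in\cF$. It follows that
\[
Q_kQ_j^{-1}=\frac{a_{k1}}{a_{j1}}\Big(\p^{\,k-j}+
\big(\beta-\kappa\psi\big)\p^{\,k-j-1}+\dots\Big),
\]
where $\beta\in\cF$ and $\kappa=\big(k(k-1)-j(j-1)\big)/n\ne0$.

By Lemma~\ref{lem:key}, the rational function $\beta-\kappa\,\zeta_2/\zeta_1$ of
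$\xi$ lies in $\cK(\xi)$. Write it in lowest terms over $\cK$. Its numerator and
denominator remain coprime over $\cF$. Since $\zeta_1$ and $\zeta_2$ are
independent linear forms, the denominator is an $\cF$-multiple of
$\zeta_1=\xi Z_1$. Thus $Z_1$ is proportional to a column with entries in $\cK$,
and Lemma~\ref{lem:reduce} applies.
\end{proof}

\section{Equations not determined by their invariants}\label{sec:exc}

\subsection{Two invariants are not enough}
The next theorem shows that three invariants are needed. In particular, the
converse of the invariance theorem fails in order $3$, and it fails in order $4$
if the projective structure is left out.

\begin{thm}\label{thm:two}
Let $2\le i<j\le n+1$, and let $o$ be a point of an analytic equation $\E$. If
$i\ge3$, assume that $\W_i(o)\ne0$. Then there are a germ of an analytic equation
$\bar\E$ and a diffeomorphism $\phi\colon\bar\E\to(\E,o)$ which preserves
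$E,\W_i,\W_j$ but is not a contact transformation. If $n\ge3$, one can choose
$\bar\E$ so that it is not contact equivalent to any germ of $\E$.
\end{thm}

\begin{proof}
Let $(t,s)$ be analytic adapted coordinates centred at $o$. We look for a
right-hand side $\bar f$ and a map $\phi=(\tau,\sigma)$, both defined near $o$ in
the space of $x,y_0,\dots,y_n$, such that
\[
\bar D\sigma=0,\quad
W_i[\bar f]=w_i(\tau,\sigma)(\bar D\tau)^i,\quad
W_j[\bar f]=w_j(\tau,\sigma)(\bar D\tau)^j.
\]
For $i=2$ the Schwarzian term of~\eqref{eq:schw} is added to the second equation.
Here $W_l[\bar f]$ is obtained from $\th_l$ by replacing $p_r$ with
$-\p_{y_{n+1-r}}\bar f$ and $\p$ with $\bar D$. It has order $l$ in $\bar f$,
and its principal part is that of a non-zero multiple of
$\bar D^{l-1}\p_{y_n}\bar f$. One solution of the system is $(f,t,s)$.

Assign order $1$ to $\sigma$, order $j$ to $\bar f$, and order $1$ to $\tau$
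(order $3$ if $i=2$). Choose affine coordinates centred at $o$ such that the
first one, $z$, satisfies $Dz\ne0$ and $\p_{y_n}z\ne0$ at $o$. The Jacobian of
the system with respect to the $z$-derivatives of $\sigma,\tau,\bar f$ of the
assigned orders is triangular and invertible. By the Cauchy--Kovalevskaya
theorem, there is a solution for all analytic Cauchy data on $z=0$ whose jets of
order $j$ at $o$ are close to those of $(f,t,s)$. For such data $\phi$ is a local
diffeomorphism.

First replace the data for $\sigma$ by $\Lambda s$, where $\Lambda$ is a matrix
close to the identity which moves the line $C_o/E_o$. Then $d\sigma=\Lambda\,ds$
at $o$, so $\phi$ is not a contact transformation.

Next let $n\ge3$, and prescribe instead $\bar f=f+h$ on $z=0$, where $h$ is any
polynomial vanishing to order $j+1$ at $o$. The $r$-jets of these data fill an
affine space of dimension $\binom{r+n+1}{n+1}-O(1)$. A contact transformation is
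given by three functions of three variables. So the $r$-jets of data of equations
equivalent to some germ of $\E$ lie in the smooth image of a manifold of
dimension $O(r^3)$. Since $n+1>3$, for large $r$ this image does not contain the
affine space.
\end{proof}

\subsection{Sums of families of curves}
It is natural to hope that genericity in Theorem~\ref{thm:main} could be replaced
by non-vanishing of the invariants, or by the condition that they separate
points. This is false even if all invariants are used. Let $\E$ and $\bar\E$ be
the equations with general solutions
\[
y=F(x,s_1,\dots,s_n)+G(x,s_{n+1})\quad\text{and}\quad
y=F(x,s_1,\dots,s_n)+2G(x,s_{n+1}).
\]
Identify them by the coordinates $t=x$ and $s$. We have
$\bar\gamma=(\gamma_1,\dots,\gamma_n,2\gamma_{n+1})$. Hence $\bar L=L$, and all
$\W_k$ coincide. The identity map is not a contact transformation on any open
set, since otherwise $\gamma_1\gamma_{n+1}=0$ on that set, contrary to
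$\det\Gamma\ne0$.

\begin{thm}\label{thm:sum}
Let $n\ge3$. For all $F,G$ whose jets of a certain order at the origin lie
outside a proper algebraic subset, there is a neighbourhood $U$ of the origin on
which $\W_3,\dots,\W_{n+1}$ do not vanish and the absolute invariants
\[
J_r=(\th_3^{-1/3}\p)^r\big(\th_4^3/\th_3^4\big),\qquad r=0,\dots,n+1,
\]
are coordinates. No open part of $\E|_U$ is contact equivalent to an open part of
$\bar\E|_U$.
\end{thm}

\begin{proof}
A contact equivalence preserves the $J_r$, so it would be the identity. Thus the
second assertion follows from the first. For the first it suffices to give one
example. Take
\[
Y=\sum_a\big(s_a\gamma_a(t)+\tfrac12s_a^2u_a(t)\big),
\]
where the $\gamma_a$ form a basis of solutions of a linear equation with all
$\th_k(0)\ne0$ and $J_0'(0)\ne0$. Choose the basis so that no entry of $Z_1(0)$
vanishes. At $s=0$ the derivative $\p_ap_l$ is given by~\eqref{eq:dp}, where
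$\xi$ is the $a$-th basis row and $g=g_a=-Lu_a$ is an arbitrary function.
By~\eqref{eq:P}, $\p_aJ_r(0)$ is a non-zero multiple of $g_a^{(r+3)}(0)$ plus a
combination of lower derivatives of $g_a$. So the numbers $\p_aJ_r(0)$ can be
prescribed at will. Since $J_0'(0)\ne0$, the Jacobian matrix of the $J_r$ can be
made invertible.
\end{proof}

These exceptions depend on a function of $n+1$ variables, while an arbitrary
equation depends on a function of $n+2$ variables.

\subsection{An explicit test}\label{sec:test}
If all invariants are given, exceptions can be excluded by linear algebra. Let
$y=Y(x,s)$ be the general solution on a product domain, and let $V=\R^{n+1}$.
Consider the vector $\gamma=(\p_aY)$ and the matrix $H=(\p_a\p_bY)$, and identify
skew-symmetric matrices with $\Lambda^2V$. For a fixed $s$ consider the linear
system
\begin{equation}\label{eq:test}
\gamma\wedge\gamma'\wedge\big(MH-HM^{\top}+T\gamma\big)=0\quad\text{for all }x
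\end{equation}
on constant $M\in\End V$ and $T\in\Hom(V,\Lambda^2V)$. It has trivial solutions,
for which $M$ is scalar and $Tz=b\wedge z$ with $b\in V$. Call $s$ \emph{rigid}
if there are no others. This is an open rank condition. The system is modelled on
the one used in~\cite{fk}, which corresponds to $H=0$.

\begin{prop}
A diffeomorphism $\phi\colon\E\to\bar\E$ preserving $E$ and
$\W_2,\dots,\W_{n+1}$ is a contact transformation near every rigid solution.
\end{prop}

\begin{proof}
Identify the equations by $\phi$, and rescale the contact form $\bar\om$ of
$\bar\E$ so that $\bar p_1=p_1$. Each $\th_k$ is a non-zero multiple of $p_k$
plus an expression in $p_1,\dots,p_{k-1}$, so $\bar L=L$. Hence
$\bar\om=\sum\gamma_a\eta_a$ for a coframe $\eta_a$ on the space of~$s$. As for
any equation, $d\bar\om$ vanishes modulo $\bar\om$ and
$\bar\om'=\sum\gamma_a'\eta_a$. Write $ds_b=\sum_cM_{cb}\eta_c$. For constant $x$
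we have
\[
d\bar\om=\sum(MH)_{ca}\,\eta_c\wedge\eta_a+\sum\gamma_a\,d\eta_a,
\]
which gives a solution of~\eqref{eq:test}. Near a rigid solution $M$ is therefore
scalar. Then $\bar\om$ is proportional to the contact form of $\E$, and
$\bar C=C$.
\end{proof}

\begin{ex}
Let $n\ge3$, $x>0$ and
\[
Y=\sum_a s_a(x^{\alpha_a}+x^{\beta_a})+\sum_{a\le b}s_as_b\,x^{\nu_{ab}},
\]
where all the exponents are linearly independent over $\mathbb Q$. We work on an
interval where the Wronskian at $s=0$ is non-zero. At $s=0$ the functions
$\gamma_a$, $x\gamma_a'$ and $H_{ab}$ ($a\le b$) are algebraically independent.
So~\eqref{eq:test} means that $z\wedge\tilde z\wedge(MS-SM^\top+Tz)=0$ for all
$z,\tilde z\in V$ and all symmetric $S$. Since $\dim V\ge4$, this gives
$MS=SM^\top$ and $z\wedge Tz=0$. Hence $M$ is scalar and, by exactness of the
Koszul complex, $Tz=b\wedge z$. Thus $s=0$ is rigid.
\end{ex}

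\section{Systems of ODEs}\label{sec:sys}

Let now $m\ge2$ and $n\ge1$. Contact transformations are then point
transformations. Put $\nabla=\p+p_1/(n+1)$ and write
\[
L=\nabla^{n+1}+K_2\nabla^{n-1}+K_3\nabla^{n-2}+\cdots.
\]
On matrices $\nabla$ acts by $\nabla S=S'+[p_1,S]/(n+1)$, and this connection
does not depend on the parameter. Let $S^\circ$ denote the trace-free part of a
matrix $S$. Up to constant factors, the first two Wilczynski invariants of a
system~\cite{se}, \cite[\S6]{d} are
\[
\Th_2=K_2^\circ,\qquad \Th_3=K_3-\tfrac{n-1}2\nabla K_2\quad(n\ge2).
\]
They are differentials of weights $2$ and $3$ with values in $\End(C/E)$. The
function $\tr K_2$ defines the projective structure on solutions.

For $n\ge2$ we use the scalar invariants
\begin{equation}\label{eq:I2}
I_0=\tr\Th_2^2,\quad I_j=\tr(\Th_2^{j-1}\Th_3)\ \ (1\le j\le m),\quad
I_{m+1}=\tr\Th_3^2.
\end{equation}
For $n=1$ we put $U=[\Th_2,\nabla\Th_2]$ and use
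\begin{equation}\label{eq:I1}
\begin{gathered}
I_0=\tr K_2,\qquad I_j=\tr\Th_2^{j+1}\ \ (1\le j<m),\\
I_m=\tr U^2,\qquad I_{m+1}=\tr\big([\Th_2,U]\,\nabla U\big).
\end{gathered}
\end{equation}
Here $U$ and $I_{m+1}$ are differentials. Indeed, the extra terms which a change
of parameter produces in $\nabla\Th_2$ and $\nabla U$ are multiples of $\Th_2$
and $U$ respectively, and they drop out.

\begin{thm}\label{thm:sys}
For all $m\ge2$ and $n\ge1$, the conclusions of Theorems~\ref{thm:formula}
and~\ref{thm:main} hold for systems of $m$ equations of order $n+1$ and the $m+2$
invariants~\eqref{eq:I2} or~\eqref{eq:I1}. In particular, a generic system of
order $\ge3$ is determined by its foliation by solutions and the pair
$(\Th_2,\Th_3)$, given at each point only up to simultaneous conjugation.
\end{thm}

\begin{proof}
Write $\zeta=\zeta_1$. The terms of $K_2$ and $K_3$ with the highest derivatives
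are $-\frac n2p_1'$ and $-\frac{n(n-1)}6p_1''$. So under~\eqref{eq:dp}, up to
lower derivatives of~$g$,
\begin{gather*}
\delta K_2=-\tfrac n2\,g'\zeta,\qquad \delta\Th_3=\tfrac{n(n-1)}{12}\,g''\zeta,\\
\delta U=-\tfrac n2[\Th_2,g''\zeta],\qquad
\delta\nabla U=-\tfrac n2[\Th_2,g'''\zeta].
\end{gather*}
The operator $A_jA_0^{-1}P_0$ has order at most $1$ for $n\ge2$, and at most $-1$
for $n=1$. Using $\tr(Sg\zeta)=\zeta Sg$, we find
\[
Q_j=\epsilon_j\,\zeta M_j\,\p^{d_j}+\text{lower order terms},\qquad
\epsilon_j\in\R\setminus\{0\}.
\]
For $n\ge2$ all $d_j$ equal $2$, and
\[
M_j=\Th_2^{j-1}\ \ (j\le m),\qquad M_{m+1}=\Th_3.
\]
For $n=1$ we have $d_j=1$ for $j<m$, $d_m=2$, $d_{m+1}=3$, and
\[
M_j=(\Th_2^j)^\circ\ \ (j<m),\qquad M_m=[\Th_2,U],\qquad M_{m+1}=[\Th_2,M_m].
\]
We claim that over $\cF(\xi)$:
\begin{enumerate}
\item the rows $\zeta M_1,\dots,\zeta M_m$ are independent, so that there are
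unique $z_1,\dots,z_m$ for which $M=M_{m+1}-\sum z_jM_j$ satisfies $\zeta M=0$;
\item the matrix $M$ has rank $m-1$.
\end{enumerate}
Both claims assert the non-vanishing of rational functions of $\zeta$ and of the
pair $(\Th_2,\Th_3)$ or $(\Th_2,\nabla\Th_2)$. Apart from being trace-free where
required, these take arbitrary values, already for linear systems. So one
numerical example suffices.

Take $\zeta=(1,\dots,1)$, and let $\Th_2$ be diagonal, with each diagonal entry
exceeding the next by $1$. Let $T$ have ones just above the diagonal and zeros
elsewhere. For $n\ge2$ take $\Th_3=T$. Then (1) is the Vandermonde determinant,
and $M-T$ is diagonal. For $n=1$ take $\nabla\Th_2=T+T^\top$, so that
$M_m=T+T^\top$ and $M_{m+1}=T-T^\top$. The rows $\zeta M_j$ with $j<m$ span all
rows with zero sum. The row $\zeta M_m$ has sum $2m-2$, and $\zeta M_{m+1}$ has
sum~$0$. Hence (1) holds and $z_m=0$. In both cases $M$ is tridiagonal with ones
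above the diagonal, which gives (2).

By (1), the matrix with rows $\p^{-d_j}Q_j$, $j\le m$, has order zero and an
invertible leading coefficient. So Lemma~\ref{lem:key} applies. The coefficient
of $\p^{d_{m+1}-d_j}$ in $c_j$ is $\epsilon_{m+1}z_j/\epsilon_j$, and therefore
$z_j\in\cK(\xi)$.

Consider the space of rows $\eta\in\cF^N$ such that
$\sum_a\eta_a\,\p z_j/\p\xi_a=0$ for all~$j$. It is defined by linear equations
over $\cK$. It contains every $\eta$ with $\eta Z_1=0$, because the $z_j$ depend
on $\xi$ only through $\zeta=\xi Z_1$. Conversely, let $\eta$ belong to this
space. Differentiating $\zeta M=0$ in the direction $\eta$ gives $\eta Z_1M=0$.
By (2), the row $\eta Z_1\in\cF^m$ is proportional to $\zeta$ over $\cF(\xi)$.
Since $m\ge2$ and the entries of $\zeta$ are independent linear forms, we get
$\eta Z_1=0$. Thus our space is the annihilator of the columns of $Z_1$. Hence
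$C$ is defined over $\cK$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

Finally, we show that the number $m+2$ cannot be lowered, even by using
invariants which do not come from the linearization. A rational differential
contact invariant, written in adapted coordinates, is an element of $\cF$. It
involves $X$ only through its derivatives, because translations of $x$ are
contact transformations.

We use the linear form of Janet's conjecture, proved by Johnson~\cite{joh}.
Consider the ring of linear differential operators over a field of characteristic
zero with $d$ commuting derivations, and a non-zero module over it with equally
many generators and relations. The theorem states that the dimension polynomial
of this module has degree at least $d-1$. For large $r$ this polynomial gives the
dimension of the span of the derivatives of order at most $r$ of the generators.

\begin{thm}\label{thm:opt}
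Let $m=1$, $n\ge3$ or $m\ge2$, $n\ge1$. No $m+1$ rational differential contact
invariants admit a formula for $C$ as in Theorem~\ref{thm:formula}.
\end{thm}

\begin{proof}
Let $\cK$ be the differential field generated by these invariants, and suppose
that $C$ is defined over $\cK$. The module of K\"ahler differentials
$\Omega_{\cF/\cK}$ has $m+1$ generators $\delta X,\delta Y$ over the ring of
differential operators, and $m+1$ relations, namely the variations of the
invariants. It is non-zero, because $\p/\p X$ is a derivation of $\cF$ which
vanishes on~$\cK$.

The kernel $\mathcal H$ of the forms~\eqref{eq:gamma} is obtained from $C$ by
brackets with $\p$, so it is defined over $\cK$. On $\mathcal H$ the
differentials of these forms are the components of $dx\wedge(dy_1-y_2\,dx)$. For
$m=1$ let $\mathcal V\subset\mathcal H$ be the kernel of this $2$-form. For
$m\ge2$ let $\mathcal V\subset\mathcal H$ be the kernel of the common linear
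factor $dx$ of these $2$-forms, which is unique up to scale. In both cases
$\mathcal V$ is determined by linear equations over $\cK$ and annihilates $X$ and
$Y$. Its corank $q$ equals $3$ for $m=1$ and $m+1$ for $m\ge2$. Thus $q<N$.

A vector field in $\mathcal V$ with coefficients in $\cK$ annihilates $\delta X$
and $\delta Y$ in $\Omega_{\cF/\cK}$. Choose a basis of $\mathcal V$ in echelon
form. By induction on $r$, all derivatives of the generators of order at most $r$
are then combinations of such derivatives in $q$ of the coordinates only. So the
dimension polynomial has degree at most $q<N$. This contradicts Johnson's theorem
with $d=N+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cdt} A.~\v Cap, B.~Doubrov, D.~The, \emph{On C-class equations},
arXiv:1709.01130.

\bibitem{cdtu} D.~Cox, R.~Donagi, L.~Tu, \emph{Variational Torelli implies
generic Torelli}, Invent. Math. \textbf{88} (1987), 439--446.

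\bibitem{don} R.~Donagi, \emph{Generic Torelli for projective hypersurfaces},
Compositio Math. \textbf{50} (1983), 325--353.

\bibitem{d2001} B.~Doubrov, \emph{Contact trivialization of ordinary differential
equations}, Differential Geometry and Its Applications (Opava, 2001), 73--84.

\bibitem{d} B.~Doubrov, \emph{Generalized Wilczynski invariants for non-linear
ordinary differential equations}, arXiv:math/0702251.

\bibitem{dm} B.~Doubrov, A.~Medvedev, \emph{Fundamental invariants of systems of
ODEs of higher order}, arXiv:1312.0574.

\bibitem{fer} E.~V.~Ferapontov, B.~Kruglikov, \emph{Dispersionless integrable
hierarchies and $GL(2,\R)$ geometry}, arXiv:1607.01966.

\bibitem{fk} T.~Frelik, W.~Kry\'nski, \emph{Rigidity theorems for cone
structures}, arXiv:2608.12907.

\bibitem{joh} J.~Johnson, \emph{Systems of $n$ partial differential equations in
$n$ unknown functions: the conjecture of M.~Janet}, Trans. Amer. Math. Soc.
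\textbf{242} (1978), 329--334.

\bibitem{kul} R.~S.~Kulkarni, \emph{Curvature and metric}, Ann. of Math.
\textbf{91} (1970), 311--331.

\bibitem{se} Y.~Se-ashi, \emph{A geometric construction of Laguerre--Forsyth's
canonical forms of linear ordinary differential equations}, Adv. Stud. Pure Math.
\textbf{22} (1993), 265--297.

\bibitem{wil} E.~J.~Wilczynski, \emph{Projective differential geometry of curves
and ruled surfaces}, Teubner, Leipzig, 1906.

\end{thebibliography}

\end{document}
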